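\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{Chromatic Means and Medians in High Dimensional Space from Lists of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chromatic clustering divides $N$ colored points of $\mathbb{R}^d$ into $k$ clusters, none of which may contain a color twice. We give $(1+\eps)$-approximation algorithms for the means version ($k$-CMeans) and the medians version ($k$-CMedians) that run in $O(Nk(d+k))+d\,k^{O(k/\eps)}$ time, and deterministic ones that run in $N^{O(1)}d\,k^{O(k/\eps)}$ time. The best earlier exponent for means was $O(\frac k\eps\log\frac k\eps)$. For medians it was $\tilde O(k/\eps^2)$ even without colors, and our bound closes the gap to the conditional lower bound $(k/\eps)^{1-o(1)}$. The main tool is an {\em Inversion Lemma}, which estimates the means of all $k$ unknown clusters from one sample of $O(k/\eps)$ points without knowing their sizes. It produces a list of $k^{O(k/\eps)}$ candidate solutions, and we prove that every such list needs size $k^{\Omega(k/\eps)}$. This settles the list $k$-means and list $k$-median problems up to the constant in the exponent. We also show that $k$-CMeans encodes gap 3-SAT on $\Theta(\eps^{-1}k\log k)$ clauses.
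\end{abstract}

\section{Introduction}

In ordinary center-based clustering, every point joins its nearest center. Side constraints break this rule, and with it the usual way of isolating one cluster from the rest of the data. A basic example is {\em chromatic clustering}, in which points of equal color must be separated.

Ding and Xu \cite{DX12} studied this problem in high dimensional space for the sum of squared distances ($k$-CMeans) and the sum of distances ($k$-CMedians). For $n$ colors, their main theorem gives a $(1+\eps)$-approximation of $k$-CMeans in $O(2^{\poly(k/\eps)}n(\log n)^{k+1}d)$ time. For $k$-CMedians they obtained the ratio $5+\eps$. In this paper we ask how small the exponent can be made for a $(1+\eps)$-approximation of either problem.

\medskip\noindent\textbf{Motivation:} In the application behind \cite{DX12}, a color is a cell and its points describe the indistinguishable copies of one chromosome. There $k$ can be as small as two while the dimension is large, so the dependence on $\eps$ is the main concern. The question also extends beyond colors. The algorithms of \cite{DX15,BJK,GJK} build a short {\em list} of candidate centers without looking at the constraint, so a shorter list speeds up many constrained problems at once.

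\medskip\noindent\textbf{Related works:} Ding and Xu \cite{DX15} extended their method to a general class of constraints. Bhattacharya, Jaiswal and Kumar \cite{BJK} then formulated the list $k$-means problem and asked for the smallest list size. They gave lists of size $(k/\eps)^{O(k/\eps)}$ for means and $2^{\tilde O(k/\eps^{O(1)})}$ for medians, with running time $O(Nd)$ times the list size. They also proved a lower bound of $2^{\tilde\Omega(k/\sqrt\eps)}$ for means. Goyal, Jaiswal and Kumar \cite{GJK} reached the same upper bound for means with a single round of $D^2$-sampling from a constant approximation. These two papers are the closest to ours.

Without constraints, the best known exponents are $\tilde O(k/\eps)$ for $k$-means \cite{FMS} and $\tilde O(k/\eps^2)$ for $k$-median; see the account of Karthik C.~S. and Minzer \cite{KM}. Building on \cite{CKSS}, those authors exclude time $2^{(k/\eps)^{1-\beta}}\poly(N,d)$ for both problems and every constant $\beta>0$, in the range $1/\eps=o(k/\mathrm{polylog}\,k)$. They assume {\em Almost ETH}, which says that for no constant $\beta>0$ can 3-SAT on $M$ clauses be solved in time $2^{M^{1-\beta}}$. This leaves the power of $\eps$ for $k$-median open. Their bounds apply to chromatic clustering, since all colors may be distinct.

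\subsection{Main Results and Techniques}

The following results hold for all $k\ge2$ and $0<\eps\le1$, except that the lower bounds need $\eps$ below a constant and the last one needs $k$ above a constant.

\begin{itemize}
\item {\bf $(1+\eps)$-approximation of $k$-CMeans} in $O(Nk(d+k))+d\,k^{O(k/\eps)}$ time (Theorem \ref{the-means}). For fixed $k$, the exponent drops from $O(\frac1\eps\log\frac1\eps)$ to $O(\frac1\eps)$.

\item {\bf $(1+\eps)$-approximation of $k$-CMedians} in the same time (Theorem \ref{the-medians}). This saves a factor of about $1/\eps$ in the exponent, also for ordinary $k$-median, and matches the lower bound of \cite{KM} up to the $o(1)$ in $(k/\eps)^{1-o(1)}$. Both algorithms have deterministic versions (Theorem \ref{the-det}).

\item {\bf Optimal list size.} Both algorithms use lists of size $k^{O(k/\eps)}$, and size $k^{\Omega(k/\eps)}$ is necessary for both objectives (Theorem \ref{the-list}). This bound is unconditional and answers the question of \cite{BJK}.

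\item {\bf Hardness.} Gap 3-SAT on $\Theta(\eps^{-1}k\log k)$ clauses reduces to $(1+\eps)$-approximation of $k$-CMeans (Theorem \ref{the-hard}). So no algorithm, based on lists or not, can remove the factor $\log k$ without beating the fastest satisfiability algorithms that we know of.
\end{itemize}

We do not determine the last logarithmic factors for algorithms that avoid lists. Section \ref{sec-beyond} explains what remains open.

The algorithms of \cite{BJK,GJK} draw $\poly(k/\eps)$ points and guess a nearly uniform sample of each cluster among them. This costs $\log(k/\eps)$ bits per chosen point. We draw only $O(k/\eps)$ points, guess the cluster of each, and correct the sampling bias by inversion in the unit sphere. The resulting estimator is the one used for approximate matrix multiplication \cite{DKM}. It must be normalized by the unknown cluster size, and the Inversion Lemma replaces this normalization by a small integer. For medians, we bound each distance by a quadratic, as in Weiszfeld's iteration \cite{W37}. After $k$ further guesses, the weights of these quadratics are small enough for the same lemma to apply.

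\section{Preliminaries}

The input consists of $n$ {\em colors} $G_1,\dots,G_n$, each a nonempty multiset of at most $k$ points in $\mathbb{R}^d$. Their disjoint union is $P$, and $N=|P|$. The instance is {\em full} if every color has exactly $k$ points. We set $z=2$ for means and $z=1$ for medians. Logarithms are binary, and running times count operations on real numbers.

For a partition $\U=(U_1,\dots,U_k)$ of $P$ and a tuple $C=(c_1,\dots,c_k)$ of points, let
\[
\cost(\U,C)=\sum_{j}\sum_{p\in U_j}\|p-c_j\|^z,\qquad \cost(\U)=\min_C\cost(\U,C).
\]
Clusters may be empty. Empty clusters are omitted from all sums.

\begin{definition}[$k$-CMeans and $k$-CMedians \cite{DX12}]
A partition is chromatic if $|U_j\cap G_i|\le1$ for all $i,j$. The problem is to find a chromatic $\U$ and a tuple $C$ minimizing $\cost(\U,C)$. The minimum is denoted by $\OPT$.
\end{definition}

\begin{definition}[$\eps$-list \cite{BJK}]
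A tuple $C$ is $\eps$-good for $\U$ if $\cost(\U,C)\le(1+\eps)\cost(\U)$. A random list of tuples is an $\eps$-list for $P$ if, for each fixed partition $\U$ of $P$, it contains an $\eps$-good tuple with probability at least $1/2$.
\end{definition}

Given $C$, the best chromatic partition is found by matching each color to the centers separately \cite{DX12}. Let $f_G(C)$ be the least cost of such a matching for the color $G$, and let $F(C)=\sum_Gf_G(C)$. The Hungarian method finds $f_G(C)$ in $O(|G|k(d+k))$ time. Hence this {\bf bipartite matching} step takes $O(Nk(d+k))$ time in total.

We often use the following identity. If positive weights $w_p$ have sum $w$ and $\mu=\sum_pw_pp/w$, then for every $c$,
\begin{equation}\label{eq-shift}
\sum_pw_p\|p-c\|^2=\sum_pw_p\|p-\mu\|^2+w\|c-\mu\|^2 .
\end{equation}

\section{Hardness of Chromatic Clustering}

\subsection{How Short Can a List Be?}

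Orthonormal points also underlie the lower bound of \cite{BJK}. We use larger clusters and a sharper count.

\begin{theorem}\label{the-list}
There is a constant $\eps_0>0$ such that, for $z\in\{1,2\}$, $k\ge2$ and $\eps\le\eps_0$, some full instance has no $\eps$-list of expected size below $k^{\Omega(k/\eps)}$. This holds even if only chromatic partitions must be served and the entries of each tuple may be reordered.
\end{theorem}

\begin{proof}
Put $\eta=2^{-10}$, $\eps_0=\eta^2/11$ and $n=\lfloor\eta^2/\eps\rfloor\ge11$. Split the standard basis of $\mathbb{R}^N$, $N=nk$, into $n$ colors of size $k$. A cluster $U$ of a chromatic partition has $n$ points, all at distance $\rho=\sqrt{1-1/n}$ from their mean $\mu$. So $\mu$ is also their median, and the partition costs $N\rho^z\le N$.

\begin{claim}[\textbf{1}]
If $\|c-\mu\|^2\ge\eta/n$, then $\sum_{p\in U}\|p-c\|^z\ge n\rho^z+\eta/4$.
\end{claim}

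By convexity we may assume that $v=c-\mu$ has $\|v\|^2=\eta/n$. The numbers
\[
x_p=\|p-c\|^2-\rho^2=\|v\|^2-2\langle p-\mu,v\rangle\qquad(p\in U)
\]
sum to $\eta$, which proves the case $z=2$. The inner products $\langle p-\mu,v\rangle$ are $n$ coordinates of $v$ minus their average. Hence $\sum x_p^2\le n\|v\|^4+4\|v\|^2\le5\eta/n$. Since $\sqrt{1+u}\ge1+u/2-u^2/2$ for $u\ge-1$,
\[
\sum_{p\in U}\|p-c\|\ge n\rho+\frac{\eta}{2\rho}-\frac{5\eta}{2n\rho^3}
=n\rho+\frac{\eta}{2\rho}\Bigl(1-\frac5{n-1}\Bigr)\ge n\rho+\frac\eta4 .
\]
This proves the claim.

Now fix $C$, and suppose it is $\eps$-good for a chromatic $\U$ with means $\mu_j$. By Claim 1, the set $J=\{j:\|c_j-\mu_j\|^2\ge\eta/n\}$ has size at most $4\eps N/\eta\le4\eta k$. For $j\notin J$, let $H_j=\{p\in P:\langle c_j,p\rangle\ge1/(2n)\}$. Each point of the symmetric difference $H_j\triangle U_j$ adds at least $1/(4n^2)$ to $\|c_j-\mu_j\|^2$, so $|H_j\triangle U_j|\le4\eta n$.

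Label each $p$ with the least $j\notin J$ such that $p\in H_j$, or with $1$ if there is none. This labeling depends only on $C$ and $J$, and it differs from $\U$ on at most $8\eta N=N/128$ points. Therefore $C$ is $\eps$-good for at most
\[
2^k(128ek)^{N/128}\le k^{k}k^{N/8}
\]
chromatic partitions. Reordering multiplies this by at most $k^k$. There are $(k!)^n\ge k^{N/2}$ chromatic partitions, and $2k\le N/4$. So one tuple serves a fraction at most $k^{-N/8}$ of them, and an $\eps$-list has expected size at least $k^{N/8}/2$. \qed
\end{proof}

\subsection{Can Other Algorithms Be Faster?}\label{sec-beyond}

Call a CNF formula a {\em $D$-formula} if each clause has three distinct variables and each variable occurs in at most $D$ clauses.

\begin{theorem}\label{the-hard}
For all constants $\gamma\in(0,1)$ and $D\ge1$ there are $k_0$ and $c>0$ with the following property. Given $k\ge k_0$, $\eps\le c$, and a $D$-formula $\varphi$ with $M\le c\,\eps^{-1}k\log k$ clauses, one can construct in randomized $\poly(k/\eps)$ time a full instance of $k$-CMeans and a number $\tau$ such that
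\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\OPT\le\tau$ with probability at least $2/3$;
\item if every assignment falsifies at least $\gamma M$ clauses, then $\OPT>(1+\eps)\tau$.
\end{enumerate}
(The proof is in the Appendix.)
\end{theorem}

Under the randomized Gap-ETH, Theorem \ref{the-hard} would make our exponent optimal up to a constant factor. However, two recent preprints \cite{OAI,Ant} claim to refute ETH, and 3-SAT can then be solved in time $2^{O(M/\sqrt{\log M})}$; see \cite{MIT}. We therefore state the theorem as a reduction. It has two consequences that do not rely on Gap-ETH.

First, take $\eps=c$ and $k=\Theta(M/\log M)$. An algorithm for $k$-CMeans with running time $2^{O(k/\eps)}\poly(N,d)$ would solve the gap problem in time $2^{O(M/\log M)}$, which is faster than those new algorithms. Second, combine the theorem with Dinur's PCP of quasilinear size \cite{Din}. The randomized Almost ETH then excludes time $2^{(k/\eps)^{1-\beta}}\poly(N,d)$ for every $\beta>0$, even on full instances with $k\ge k_0$ fixed.

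We leave open whether the new satisfiability algorithms can lead to time $k^{o(k/\eps)}\poly(N,d)$. By Theorem \ref{the-list}, such an algorithm cannot enumerate an $\eps$-list.

\section{Anchors from Unconstrained Clustering}

We start from a rough solution that ignores the colors. The first part of the next lemma follows from the expected-cost bound for $D^z$-sampling of $2k$ centers \cite{Wei} and Markov's inequality; see also \cite{ADK}. The second part follows from \cite{MP}.

\begin{lemma}[\cite{Wei,MP}]\label{lem-anchor}
There is an absolute constant $\alpha\ge1$ such that, in $O(Nkd)$ time and with probability at least $19/20$, one can find a set $A$ of at most $2k$ points for which
\[
\Delta:=\sum_{p\in P}\dist(p,A)^z\le\alpha\,\cost(\U)\quad\text{for every partition $\U$ into $k$ clusters.}
\]
Such a set can also be found deterministically in $N^{O(1)}d$ time.
\end{lemma}

We call the points of $A$ {\em anchors}. Their first use is to choose from a list without testing each tuple on the whole input. The method is sensitivity sampling \cite{LS}, applied to whole colors.

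\begin{lemma}\label{lem-select}
Given such a set $A$ and a list $\LL$, one can find with probability at least $19/20$ a tuple $C\in\LL$ with $F(C)\le(1+\eps)\min_{C'\in\LL}F(C')$. The time is $O(Nkd)+d\,k^{O(k)}\eps^{-2}|\LL|\log(2|\LL|)$.
\end{lemma}

\begin{proof}
Fix a nearest anchor for each point. The {\em type} of a color $G$ is the multiset of the anchors of its points. There are at most $(2k+1)^k$ types. Let $n_G$ be the number of colors with the type of $G$, and let $\Delta_G=\sum_{p\in G}\dist(p,A)^z$. These numbers take $O(Nkd)$ time to compute, using radix sort for the types.

If $G$ and $G'$ have the same type, pair up their points so that partners share an anchor. Sending each point of $G$ to the center of its partner shows that $f_G(C)\le3(\Delta_G+\Delta_{G'}+f_{G'}(C))$. Average over $G'$ and use $\Delta\le\alpha F(C)$ to get
\[
f_G(C)\le\sigma_GF(C),\qquad\text{where}\quad\sigma_G=\frac{3\alpha\Delta_G}{\Delta}+\frac{3(\alpha+1)}{n_G}.
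\]
The first term is read as $0$ if $\Delta=0$. The sum $\sigma=\sum_G\sigma_G$ is $k^{O(k)}$.

Draw $G$ with probability $\sigma_G/\sigma$. Then $\sigma f_G(C)/\sigma_G$ has mean $F(C)$ and lies in $[0,\sigma F(C)]$. By the Chernoff bound, with probability $19/20$, the average of $O(\sigma\eps^{-2}\log(2|\LL|))$ independent draws is within a factor $1\pm\eps/3$ of $F(C)$ for all $C\in\LL$. Return the tuple with the least average. \qed
\end{proof}

\section{$(1+\eps)$-Approximation Algorithm}

We first prove the Inversion Lemma, then give the algorithm and its analysis. The lemma allows weights, which Section \ref{sec-median} needs, and it assumes only pairwise independence, which Section \ref{sec-det} needs.

\subsection{Inversion Lemma}

For a vector $v\ne0$ let $v^*=v/\|v\|^2$, and let $0^*=0$. Suppose each $p\in P$ carries a vector $r_p$. A sequence $Q=(p_1,\dots,p_t)$ of points and a labeling $\lambda:\{1,\dots,t\}\to\{0,1,\dots,k\}$ determine the vectors
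\begin{equation}\label{eq-y}
y_j=\sum_{i:\,\lambda(i)=j}r_{p_i}^*\qquad(1\le j\le k).
\end{equation}
The lemma says that integer multiples of the $y_j^*$ approximate the cluster averages of the vectors $r_p$.

\begin{lemma}[Inversion Lemma]\label{lem-inv}
Let $\U$ be a partition of $P$ and $q$ a probability distribution on $P$. Let $w_p>0$ and $\Lambda\ge0$ satisfy
\begin{equation}\label{eq-cond}
w_p\|r_p\|^2\le\Lambda q_p\qquad\text{for all }p\in P.
\end{equation}
Put $w_j=\sum_{p\in U_j}w_p$ and $\bar r_j=\sum_{p\in U_j}w_pr_p/w_j$. Let $Q$ consist of $t\ge k$ pairwise independent draws from $q$. With probability at least $4/5$, there are a labeling $\lambda$ and integers $\theta_1,\dots,\theta_k\in[0,20t]$ such that
\[
\sum_jw_j\|\theta_jy_j^*-\bar r_j\|^2\le\frac{22k\Lambda}{t}.
\]
\end{lemma}

\begin{proof}
If $\Lambda=0$, all $r_p$ vanish and there is nothing to prove. Otherwise choose $\lambda$ at random, using independent coins. If $p_i=p\in U_j$, set $\lambda(i)=j$ with probability $w_p\|r_p\|^2/(\Lambda q_p)$, and set $\lambda(i)=0$ otherwise. This is a probability by (\ref{eq-cond}).

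For a fixed $j$, the vector $y_j$ is the sum of the pairwise independent vectors $X_i=\mathbf 1[\lambda(i)=j]\,r_{p_i}^*$, and
\[
\E X_i=\sum_{p\in U_j}\frac{w_p\|r_p\|^2}{\Lambda}\,r_p^*=\frac{w_j\bar r_j}{\Lambda},\qquad
\E\|X_i\|^2\le\frac{w_j}{\Lambda}.
\]
With $g_j=\Lambda/(tw_j)$, it follows that
\begin{equation}\label{eq-var}
\E[g_jy_j]=\bar r_j,\qquad \E\|g_jy_j-\bar r_j\|^2\le g_j^2\,\frac{tw_j}{\Lambda}=g_j .
\end{equation}

The factor $g_j$ is unknown to the algorithm. Write $g_jy_j=\phi_jy_j^*$, where $\phi_j=g_j\|y_j\|^2$. By (\ref{eq-var}),
\[
\E\phi_j=\frac{\E\|g_jy_j\|^2}{g_j}\le\frac{t\,w_j\|\bar r_j\|^2}{\Lambda}+1 .
\]
Convexity and (\ref{eq-cond}) give $\sum_jw_j\|\bar r_j\|^2\le\sum_pw_p\|r_p\|^2\le\Lambda$. Hence $\E\sum_j\phi_j\le t+k\le2t$. Also $w_jg_j=\Lambda/t$ for every $j$. Applying Markov's inequality twice, we get with probability at least $4/5$ both
\[
\sum_j\phi_j\le20t\qquad\text{and}\qquad\sum_jw_j\|g_jy_j-\bar r_j\|^2\le\frac{10k\Lambda}{t}.
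\]

Take $\theta_j=\lfloor\phi_j\rfloor$. If $y_j=0$, this rounding causes no error. Otherwise $(\phi_j-\theta_j)^2\le\phi_j-\theta_j\le\phi_j$, so
\[
w_j\|(\phi_j-\theta_j)y_j^*\|^2=w_jg_j\frac{(\phi_j-\theta_j)^2}{\phi_j}\le\frac\Lambda t .
\]
The bound follows from $\|u+v\|^2\le2\|u\|^2+2\|v\|^2$. \qed
\end{proof}

\subsection{Sample-and-Label Algorithm}

\noindent\textbf{Algorithm overview:} Write each point as its nearest anchor plus a residual vector. The mean of a cluster is then an average of anchors plus an average of residuals. The first part lies in the convex hull of the anchors. Ding and Xu search such a hull with the grid of their Simplex Lemma. We follow \cite{BJK} and try all averages of $O(1/\eps)$ anchors. The second part is supplied by Lemma \ref{lem-inv}, for all clusters at once.

From now on, $s=\lceil160\alpha/\eps\rceil$ and $t=ks$.

\medskip\noindent\textbf{Algorithm Candidates$(B,Q)$}\\
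\textbf{Input:} A set $B$ of at most $3k$ points and a sequence $Q$ of $t$ points of $P$.\\
\textbf{Output:} A list of $k$-tuples.
\begin{enumerate}
\item For $p$ in $Q$, let $r_p=p-b(p)$, where $b(p)$ is the nearest point of $B$, with ties broken by a fixed rule.
\item Enumerate all combinations of
\begin{enumerate}
\item a labeling $\lambda$, which defines $y_1,\dots,y_k$ by (\ref{eq-y});
\item integers $\theta_1,\dots,\theta_k\in[0,20t]$;
\item points $o_1,\dots,o_k$, each an average of $s$ points of $B$, repetitions allowed.
\end{enumerate}
\item For each combination, output $(o_1+\theta_1y_1^*,\ \dots,\ o_k+\theta_ky_k^*)$.
\end{enumerate}

\noindent\textbf{Algorithm $k$-CMeans}\\
\textbf{Input:} $G_1,\dots,G_n$, $k\ge2$ and $0<\eps\le1$.\\
\textbf{Output:} A chromatic partition and its centers.
\begin{enumerate}
\item Compute $A$ and $\Delta$ by Lemma \ref{lem-anchor}. Let $q_p=\dist(p,A)^z/\Delta$, or let $q$ be uniform if $\Delta=0$.
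\item Draw a sequence $Q$ of $t$ independent points from $q$.
\item Let $\LL=\text{Candidates}(A,Q)$.
\item Choose $C\in\LL$ by Lemma \ref{lem-select}, and partition the points by bipartite matching.
\end{enumerate}

\begin{theorem}\label{the-means}
For $z=2$, the list $\LL$ is an $\eps$-list of size $k^{O(k/\eps)}$. Run with $\eps/3$ in place of $\eps$, Algorithm $k$-CMeans returns a $(1+\eps)$-approximation with probability at least $1/2$ in $O(Nk(d+k))+d\,k^{O(k/\eps)}$ time.
\end{theorem}

\subsection{Proof of Theorem \ref{the-means}}

The following lemma is the common core of the proofs for means and for medians.

\begin{lemma}\label{lem-core}
Fix $\U$, $B$ and points $m_1,\dots,m_k$, and let $r_p=p-b(p)$ for all $p\in P$. Suppose the weights $w_p>0$ satisfy (\ref{eq-cond}), and put $V=\sum_j\sum_{p\in U_j}w_p\|p-m_j\|^2$. If $Q$ consists of $t$ pairwise independent draws from $q$, then with probability at least $4/5$, Candidates$(B,Q)$ contains a tuple $C$ with
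\[
\sum_j\sum_{p\in U_j}w_p\|p-c_j\|^2\le V+\frac{4V+48\Lambda}{s}.
\]
\end{lemma}

\begin{proof}
The weighted mean of $U_j$ is $\mu_j=\bar b_j+\bar r_j$, where $\bar b_j=\sum_{p\in U_j}w_pb(p)/w_j$. We approximate $\bar b_j$ by the sampling argument of \cite{IKI}. Draw $s$ independent points of $U_j$ with probabilities $w_p/w_j$, and average their images under $b$. The expected squared distance of this average from $\bar b_j$ is $1/s$ times the variance of one draw. So some choice of $o_j$ in Step 2(c) satisfies
\[
w_j\|o_j-\bar b_j\|^2\le\frac1s\sum_{p\in U_j}w_p\|b(p)-\bar b_j\|^2
\le\frac1s\sum_{p\in U_j}w_p\|b(p)-m_j\|^2,
\]
where the last step uses (\ref{eq-shift}). Since $b(p)-m_j=(p-m_j)-r_p$ and $\sum_pw_p\|r_p\|^2\le\Lambda$, these bounds sum to at most $2(V+\Lambda)/s$.

Take $\lambda$ and the $\theta_j$ from Lemma \ref{lem-inv}, and let $c_j=o_j+\theta_jy_j^*$. As $k/t=1/s$,
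\[
\sum_jw_j\|c_j-\mu_j\|^2\le\frac{4(V+\Lambda)}{s}+\frac{44\Lambda}{s}.
\]
By (\ref{eq-shift}), the weighted cost of the $\mu_j$ is at most $V$. A second use of (\ref{eq-shift}) finishes the proof. \qed
\end{proof}

We now prove the theorem. Assume that $A$ is as in Lemma \ref{lem-anchor}. The only properties of the sample that we use are pairwise independence and
\begin{equation}\label{eq-q}
\dist(p,A)^z\le2\Delta q_p\qquad\text{for all }p\in P.
\end{equation}
Fix any partition $\U$, let $m_j$ be its means, and put $W=\cost(\U)$. Apply Lemma \ref{lem-core} with $B=A$, $w_p=1$ and $\Lambda=2\Delta\le2\alpha W$. Here $V=W$, so with probability at least $4/5$ some $C\in\LL$ has
\[
\cost(\U,C)\le\Bigl(1+\frac{4+96\alpha}{s}\Bigr)W\le(1+\eps)W .
\]

\noindent\textbf{Success probability:} The anchors fail with probability at most $1/20$ and the sample with probability at most $1/5$, so $\LL$ is an $\eps$-list. Now let $\U$ be an optimal chromatic partition, and run the algorithm with $\eps/3$. Step 4 fails with probability at most $1/20$. If nothing fails, the output costs at most $(1+\eps/3)^2\OPT\le(1+\eps)\OPT$.

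\medskip\noindent\textbf{Running time:} Algorithm Candidates outputs at most
\[
(k+1)^{ks}\,(20ks+1)^k\,(3k)^{ks}=k^{O(ks)}=k^{O(k/\eps)}
\]
tuples, and spends $O(tkd)$ time on each. Adding the costs of Lemmas \ref{lem-anchor} and \ref{lem-select} and one round of bipartite matching gives the stated bound. \qed

\section{Extension to Chromatic $k$-Medians Clustering}\label{sec-median}

Now let $z=1$. For every $\rho>0$,
\begin{equation}\label{eq-amgm}
\|p-c\|\le\frac\rho2+\frac{\|p-c\|^2}{2\rho},
\end{equation}
with equality when $\rho=\|p-c\|$. So a medians problem is bounded by a means problem whose weights are the reciprocal distances to the optimal centers. The algorithm need not know these weights, because Algorithm Candidates never uses them. The obstacle is condition (\ref{eq-cond}), which fails for points that are much closer to their center than to any anchor. We overcome it by adding one anchor per cluster and capping the weights.

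\medskip\noindent\textbf{Algorithm $k$-CMedians}\\
Run Algorithm $k$-CMeans with $z=1$, and replace Step 3 by the following.
\begin{enumerate}
\item[3a.] Draw another sequence $Q_0$ of $t$ independent points from $q$, independently of $Q$.
\item[3b.] Let $\LL$ be the union of Candidates$(B,Q)$ over all sets $B$ that consist of $A$ and at most $k$ points of $Q_0$.
\end{enumerate}

\begin{theorem}\label{the-medians}
For $z=1$, the list $\LL$ is an $\eps$-list of size $k^{O(k/\eps)}$. Run with $\eps/3$ in place of $\eps$, Algorithm $k$-CMedians returns a $(1+\eps)$-approximation with probability at least $1/2$ in $O(Nk(d+k))+d\,k^{O(k/\eps)}$ time.
\end{theorem}

The next lemma shows that few points of a cluster are much closer to its center than all of $A\cup Q_0$ is. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem-cap}
Let $q$ satisfy (\ref{eq-q}) with $z=1$, and let $Q_0$ consist of $t$ pairwise independent draws from $q$. Fix $U\subseteq P$ and a point $m$, and let $h=\dist(m,A\cup Q_0)$. Then
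\[
\E\sum_{p\in U}\bigl(h/2-\|p-m\|\bigr)_+\le\frac{2\Delta}{t}.
\]
\end{lemma}

\begin{proof}
Let $H=\dist(m,A)\ge h$, and let $U(x)=\{p\in U:\|p-m\|\le x\}$. The sum equals $\int_0^{h/2}|U(x)|\,dx$, so its expectation is
\[
\int_0^{H/2}|U(x)|\,\Pr[h>2x]\,dx .
\]
Fix $x<H/2$ with $U(x)\ne\emptyset$. Every point of $U(x)$ is farther than $H/2$ from $A$. By (\ref{eq-q}), the set $U(x)$ has probability $\pi\ge|U(x)|H/(4\Delta)$ under $q$. If $h>2x$, then $Q_0$ misses $U(x)$. By Chebyshev's inequality this happens with probability at most $1/(t\pi)$. The integrand is therefore at most $4\Delta/(tH)$. \qed
\end{proof}

\begin{proof}[\textbf{of Theorem \ref{the-medians}}]
Assume that $A$ is as in Lemma \ref{lem-anchor}. Fix $\U$, let $m_j$ be its medians, and put $W=\cost(\U)$. If $W=0$, then $\Delta=0$, every $m_j$ is an anchor, and $\LL$ contains a tuple of cost zero. So assume $W>0$.

Let $h_j=\dist(m_j,A\cup Q_0)$. Form $B$ by adding to $A$, for each nonempty cluster, a point of $A\cup Q_0$ nearest to $m_j$. This is one of the sets tried in Step 3b. For $p\in U_j$, define
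\[
\rho_p=\max\Bigl\{\|p-m_j\|,\ \frac{h_j}2,\ \frac{W}{sN}\Bigr\},\qquad w_p=\frac1{\rho_p}.
\]
By Lemma \ref{lem-cap} and Markov's inequality, with probability at least $9/10$,
\begin{equation}\label{eq-rho}
\sum_p\rho_p\le W+\frac{20k\Delta}{t}+\frac Ws\le\Bigl(1+\frac{20\alpha+1}{s}\Bigr)W .
\end{equation}

Fix such a $Q_0$. This fixes $B$ and the weights, and leaves the distribution of $Q$ unchanged. For $p\in U_j$, the residual with respect to $B$ satisfies
\[
\|r_p\|\le\|p-m_j\|+h_j\le3\rho_p\qquad\text{and}\qquad\|r_p\|\le\dist(p,A)\le2\Delta q_p .
\]
Multiplying these bounds gives (\ref{eq-cond}) with $\Lambda=6\Delta\le6\alpha W$. Moreover,
\[
V=\sum_j\sum_{p\in U_j}\frac{\|p-m_j\|^2}{\rho_p}\le W .
\]
With probability at least $4/5$, Lemma \ref{lem-core} supplies a tuple $C\in\LL$ for which, by (\ref{eq-amgm}) and (\ref{eq-rho}),
\begin{align*}
\cost(\U,C)&\le\frac12\sum_p\rho_p+\frac12\sum_j\sum_{p\in U_j}w_p\|p-c_j\|^2\\
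&\le\Bigl(1+\frac{20\alpha+1}{2s}+\frac{4+288\alpha}{2s}\Bigr)W\le(1+\eps)W .
\end{align*}

Including Step 4, the total failure probability is at most $\frac1{20}+\frac1{10}+\frac15+\frac1{20}<\frac12$. There are at most $(t+1)^k=k^{O(k/\eps)}$ choices of $B$. The approximation ratio and the running time now follow as in Theorem \ref{the-means}. \qed
\end{proof}

Neither list depends on the colors. So both apply to every constraint in the framework of \cite{DX15,BJK}, where they give a $(1+\eps)$-approximation with $k^{O(k/\eps)}$ calls to the routine that partitions the points for given centers.

\section{Removing the Randomness}\label{sec-det}

\begin{theorem}\label{the-det}
For $z\in\{1,2\}$, one can compute deterministically, in $N^{O(1)}d\,k^{O(k/\eps)}$ time, a list that contains an $\eps$-good tuple for every partition of $P$. Hence $k$-CMeans and $k$-CMedians have deterministic $(1+\eps)$-approximations within the same time bound.
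\end{theorem}

\begin{proof}
Use the deterministic part of Lemma \ref{lem-anchor}. Choose a prime $\Pi=O(N+t)$ with $\Pi\ge\max\{2N,t\}$. Give each point $p$ its own $\lceil\Pi\,\dist(p,A)^z/(2\Delta)\rceil$ residues modulo $\Pi$, or none if $\Delta=0$. This uses at most $\Pi/2+N\le\Pi$ residues. Give the others to arbitrary points. The owner of a uniform residue has a distribution $q$ that satisfies (\ref{eq-q}).

For independent uniform residues $u$ and $v$, the owners of $u+iv$, $1\le i\le t$, are pairwise independent draws from $q$. Generate $Q$ and $Q_0$ in this way from independent seeds. The proofs of Theorems \ref{the-means} and \ref{the-medians} show that, for each partition, the resulting list contains an $\eps$-good tuple with positive probability. Take the union of the lists over all $\Pi^4$ seeds, and evaluate each tuple by bipartite matching. \qed
\end{proof}

\appendix
\section{Proof of Theorem \ref{the-hard}}

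The notation of this section is local to it. We store $\Theta(\log k)$ Boolean variables in the choice of a cluster for one point. Packing of this kind is familiar from lower bounds of the form $2^{\Omega(k\log k)}$ \cite{LMS}. The new ingredient is a color that tests many clauses at once by blocking the clusters that would falsify them.

Let $\eta\le\gamma/36$ be a fixed power of $1/2$. Put $\ell=\lfloor\frac12\log k\rfloor$ and $K=2^\ell\le\sqrt k$. Choose $k_0$ so that, for $k\ge k_0$, we have $\ell\ge6D$, $\eta K\ge1$ and $K(3\ell+1)^D\le k/2$. If $M<\ell k$, replace $\varphi$ by disjoint copies of itself so that $\ell k\le M\le2\ell k$. As $\eps\le c$, the bound $M\le c\,\eps^{-1}k\log k$ still holds. Let $m$ be the least perfect square that is at least $18DM/(\eta\ell k)$. Then
\begin{equation}\label{eq-m}
\frac{18DM}{\eta\ell k}\le m\le\frac{72DM}{\eta\ell k}=O(c/\eps),
\end{equation}
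where the hidden constant depends only on $\gamma$ and $D$.

\medskip\noindent\textbf{Slots and rows.} Give each clause a {\em slot} in $\{1,\dots,\ell\}$ so that clauses sharing a variable get different slots. Do this greedily, always taking the least loaded of the at least $\ell/2$ available slots. Each slot then has at most $3M/\ell$ clauses.

Discard unused variables. The {\em pattern} of a variable is the set of pairs (slot, position in the clause) of its occurrences. There are at most $(3\ell+1)^D$ patterns. A {\em row} is a set of variables no two of which share a slot, and its {\em shape} is the set of their patterns.

Partition the variables into rows in phases. In each phase, choose a maximal row among the remaining variables, and remove rows of that shape for as long as possible. Each phase exhausts a pattern, so at most $(3\ell+1)^D$ shapes occur. Every row is maximal when it is removed. So if $v$ is a variable of the last row, then every row contains a variable that shares a slot with $v$. The number $R$ of rows therefore satisfies
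\[
R\le 9DM/\ell\le\eta km/2 .
\]
Each row meets at most one clause of each slot. The three rows of a clause have different shapes, because a shape allows only one position per slot.

\medskip\noindent\textbf{Zones, batches and chunks.} Split the rows of each shape into as few {\em zones} of at most $\eta Km$ rows as possible. Give each zone $Z$ its own $K$ clusters, named $(Z,x)$ for $x\in\{0,1\}^\ell$. This uses at most $R/(\eta m)+K(3\ell+1)^D\le k$ clusters. Any remaining clusters form one more zone, which has no rows. We write $Z(u)$ and $Z(j)$ for the zones of a row $u$ and a cluster $j$.

Split the rows of each zone into $\eta K$ bins of at most $m$ rows. Distribute the rows among $m$ {\em batches}, each with at most one row from each bin. For each slot, split its clauses into $3m$ {\em chunks} so that no two clauses of a chunk meet the same bin. A greedy choice works, since a bin meets at most $m$ clauses of the slot. Some chunks may be empty. Each batch and each chunk involves at most $\eta K$ rows of each zone. In particular, a chunk has at most $\eta k$ clauses.

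\medskip\noindent\textbf{Encoding.} Now choose an independent random bit $\xi_v$ for each variable $v$. These are the only random choices of the reduction. Placing a row $u$ in the cluster $(Z(u),x)$ assigns to each $v\in u$ the value $x_{\iota(v)}\oplus\xi_v$, where $\iota(v)$ is the least slot in the pattern of $v$. The {\em signature} of a clause with variables $v_1,v_2,v_3$ is the vector $\sigma\in\{0,1\}^3$ in which $\sigma_r$ is the value of $x_{\iota(v_r)}$ that makes the $r$-th literal true.

Suppose the shape of $Z$ has a pattern containing the pair $(t,r)$, and let $\iota$ be the least slot of that pattern. Both $r$ and $\iota$ are determined by $Z$ and $t$. Call $(Z,x)$ {\em blocked for $(t,\sigma)$} if $x_\iota\ne\sigma_r$. Let $F_{t,\sigma}$ be the set of all such clusters, so $|F_{t,\sigma}|\le k/2$. Consider a clause of slot $t$ and signature $\sigma$ whose rows are placed in their own zones. One of its literals is true exactly when the corresponding row lies outside $F_{t,\sigma}$.

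\medskip\noindent\textbf{The instance.} Take orthonormal vectors $f_j$ for the clusters, $g_Z$ for the zones, and $e_u$ for the rows. Put $T=24\ell m$ and $\kappa=\eta/(1728D)$, so that $M/T\ge\kappa k$ by (\ref{eq-m}). Let $\delta=1/\lceil4/(\gamma\kappa)\rceil$. There are three kinds of weighted colors, each with $k$ points.
\begin{itemize}
\item The {\em frame} has weight $1$ and consists of the points $f_j+g_{Z(j)}$.
\item Each batch gives a color of weight $1/m$. It contains $\sqrt m\,e_u+g_{Z(u)}$ for each row $u$ of the batch. It is filled with copies of the vectors $g_Z$ so that each zone has as many points as clusters.
\item Each triple of a slot $t$, a chunk of that slot, and $\sigma\in\{0,1\}^3$ gives a {\em test} of weight $\delta/T$. There are $T$ tests. A test contains the {\em blockers} $f_j$ for $j\in F_{t,\sigma}$. For each clause of the chunk with signature $\sigma$, it contains the point $\sqrt m(e_{u_1}+e_{u_2}+e_{u_3})$, where $u_1,u_2,u_3$ are the rows of the clause. It is filled with copies of the origin.
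\end{itemize}

A color of weight $w$ is realized by $wT/\delta$ copies, and this number is an integer. For fixed centers, all copies can be matched in the same way, so it suffices to consider such partitions. Name the clusters so that $f_j+g_{Z(j)}$ lies in cluster $j$. Write the weighted sum of cluster $j$ as $X_j+\delta Y_j$, where $X_j$ comes from the frame and the batches. Let $X$ and $Y$ be the concatenations of these vectors. Every cluster has weight $2+\delta$, so by (\ref{eq-shift}) the partition costs
\begin{equation}\label{eq-cost}
\frac T\delta\Bigl(E-\frac{\|X+\delta Y\|^2}{2+\delta}\Bigr).
\end{equation}
Here $E\le7mk$ is the weighted sum of the squared norms of all points, which does not depend on the partition.

Let $\nu$ be the number of batch points placed outside their zone, and let $X_0=5k+R/m$.

\begin{claim}[\textbf{2}]
We have $\|X\|^2\le X_0-2\nu/m$, with equality if $\nu=0$. Moreover, $\|Y\|^2\le2k$.
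\end{claim}

In $\|X\|^2$, the $f$-coordinates contribute $k$ and the $e$-coordinates contribute $R/m$. If cluster $j$ holds $\nu_j$ misplaced points, its $g$-coordinates contribute at most $1+2(1-\nu_j/m)+1$, and exactly $4$ when $\nu_j=0$. This proves the first statement.

The $f$-part of each $Y_j$ has norm at most $1$. A row meets at most $\ell$ clauses, so the $e_u$-coordinates of $Y_1,\dots,Y_k$ are nonnegative with sum at most $\ell\sqrt m/T\le1/\sqrt m$. Hence $\|Y\|^2\le k+R/m\le2k$, which proves the claim.

Next, $T\langle X,Y\rangle$ is the sum of the {\em scores} of all test points, where a point in cluster $j$ scores its inner product with $X_j$. A blocker $f_j$ scores $1$ in cluster $j$ and $0$ elsewhere. A clause point scores the number of its rows that lie in its cluster. Let $b$ be the total number of blockers in the $T$ tests, and set
\[
\Phi=X_0+\frac{2\delta}{T}\Bigl(b+\bigl(1-\frac\gamma2\bigr)M\Bigr),\qquad
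\tau=\frac T\delta\Bigl(E-\frac{\Phi}{2+\delta}\Bigr).
\]

\noindent\textbf{Completeness.} Fix a satisfying assignment. For each row, choose a {\em target} cluster in its zone that encodes the assignment, setting the unused coordinates of $x$ at random. Because of the bits $\xi_v$, the targets are independent and uniform within their zones. The batches and chunks were fixed before these bits were chosen.

Call a clause {\em spoiled} if one of its rows shares its target with another row of the same batch, or with a row of another clause of the same chunk. This has probability at most $6\eta$. So with probability at least $2/3$, at most $18\eta M\le\gamma M/2$ clauses are spoiled.

Place each row at its target if no other row of its batch has that target. Complete each batch inside the zones, so that $\nu=0$. In each test, place every blocker $f_j$ in cluster $j$, and place every unspoiled clause with a row whose literal is true. These clusters are distinct. Place the other points arbitrarily, noting that all scores are nonnegative. Then $T\langle X,Y\rangle\ge b+(1-\gamma/2)M$. Thus $\|X+\delta Y\|^2\ge\Phi$, and $\OPT\le\tau$ by (\ref{eq-cost}).

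\medskip\noindent\textbf{Soundness.} Suppose every assignment falsifies at least $\gamma M$ clauses, and take an optimal partition of the above form. Decode an assignment from the rows that lie in their own zones, and set the other variables arbitrarily.

At most $\ell\nu$ clauses have a misplaced row, and each of them scores at most $3$. Every other clause has its rows in three different zones, so it scores at most $1$. If such a clause is false and scores $1$, then it occupies a blocked cluster $j$, and the blocker $f_j$ of the same test scores $0$. Therefore
\[
T\langle X,Y\rangle\le b+(1-\gamma)M+3\ell\nu .
\]
Combining this with Claim 2 gives
\[
\|X+\delta Y\|^2\le\Phi-\frac{\delta\gamma M}{T}+2\delta^2k-\frac{2\nu}{m}+\frac{\delta\nu}{4m}
\le\Phi-\frac{\delta\gamma\kappa k}{2}.
\]
By (\ref{eq-cost}), $\OPT\ge\tau+\frac T\delta\cdot\frac{\delta\gamma\kappa k}{6}$, while $\tau\le\frac T\delta\cdot7mk$. Hence $\OPT>(1+\eps)\tau$ whenever $42m\eps<\delta\gamma\kappa$. By (\ref{eq-m}), this holds if $c$ is small enough.

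The instance has integer coordinates and size $\poly(k/\eps)$, and every step of the construction takes polynomial time. \qed

\begin{thebibliography}{99}

\bibitem{ADK} A. Aggarwal, A. Deshpande, R. Kannan. Adaptive sampling for $k$-means clustering. {\em APPROX-RANDOM}, 2009.

\bibitem{BJK} A. Bhattacharya, R. Jaiswal, A. Kumar. Faster algorithms for the constrained $k$-means problem. {\em STACS}, 2016. arXiv:1504.02564.

\bibitem{Ant} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

\bibitem{CKSS} V. Cohen-Addad, Karthik C. S., D. Saulpic, C. Schwiegelshohn. Near-optimal bounds for parameterized Euclidean $k$-means. {\em SoCG}, 2026. arXiv:2603.28268.

\bibitem{DX12} H. Ding, J. Xu. Chromatic clustering in high dimensional space. arXiv:1204.6699, 2012.

\bibitem{DX15} H. Ding, J. Xu. A unified framework for clustering constrained data without locality property. {\em SODA}, 2015. arXiv:1810.01049.

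\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. {\em J. ACM} 54(3), 2007.

\bibitem{DKM} P. Drineas, R. Kannan, M. W. Mahoney. Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication. {\em SIAM J. Comput.} 36(1), 2006.

\bibitem{FMS} D. Feldman, M. Monemizadeh, C. Sohler. A PTAS for $k$-means clustering based on weak coresets. {\em SoCG}, 2007.

\bibitem{GJK} D. Goyal, R. Jaiswal, A. Kumar. Streaming PTAS for constrained $k$-means. arXiv:1909.07511, 2019.

\bibitem{IKI} M. Inaba, N. Katoh, H. Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. {\em SoCG}, 1994.

\bibitem{KM} Karthik C. S., D. Minzer. Almost optimal lower bounds under Almost ETH for approximating Euclidean $k$-means. arXiv:2611.14892, 2026.

\bibitem{LS} M. Langberg, L. J. Schulman. Universal $\epsilon$-approximators for integrals. {\em SODA}, 2010.

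\bibitem{LMS} D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. {\em SIAM J. Comput.} 47(3), 2018.

\bibitem{MP} R. R. Mettu, C. G. Plaxton. The online median problem. {\em SIAM J. Comput.} 32(3), 2003.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{Wei} D. Wei. A constant-factor bi-criteria approximation guarantee for $k$-means++. {\em NIPS}, 2016.

\bibitem{W37} E. Weiszfeld. Sur le point pour lequel la somme des distances de $n$ points donn\'es est minimum. {\em T\^ohoku Math. J.} 43, 1937.

\end{thebibliography}
\end{document}
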